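\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\QB}{{\cal Q}_\text{B}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calR}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ke}{K_\eps}
\newcommand{\Psie}{\Psi_\eps}
\newcommand{\nn}{\nonumber}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\VEV}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{\bf Winding Number and the Fock Space Equation of Motion
in String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantity $\calN=(\pi^2/3)\int(U\QB U^{-1})^3$ has been proposed as
a winding number in cubic string field theory. With the regularization
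$K\to K+\eps$, multi-brane solutions in the $KBc$ algebra are known
which have integer $\calN$ and satisfy the equation of motion (EOM)
against themselves, but violate it against the Fock states. We remove
this violation. For every positive integer $N$, we prove that there is
an $\eps$-independent unitary $U$ for which $\calN$ and the Ellwood
invariant are those of $N+1$ branes, the EOM holds against the solution
and against every Fock state, and all Fock space components converge.
The construction works for any real $N>0$, and it also allows $\calN$
to take any real value at a fixed Ellwood invariant. These tests
therefore do not quantize $\calN$. We derive an exact sum rule which
identifies two further EOM tests that equate $\calN$ with the order of
the singularity of $U$ at $K=0$.
\end{abstract}

\section{Introduction}

The action of cubic open string field theory (CSFT) \cite{Witten},
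\begin{equation}
S=\int\Bigl(\frac12\Psi\QB\Psi+\frac13\Psi^3\Bigr),
\end{equation}
is of the Chern-Simons form. A finite gauge transformation $U$ shifts
it by a multiple of
\begin{equation}
\calN=\frac{\pi^2}{3}\int\bigl(U\QB U^{-1}\bigr)^3 ,
\end{equation}
whose counterpart in three dimensions is an integer winding
number.\footnote{We work on a D25-brane and set the coupling constant
and the space-time volume to one.}
Hata and Kojita \cite{HK} asked whether $\calN$ is quantized as well.
The question is tied to the existence of multi-brane solutions, since a
solution $\Psi=U\QB U^{-1}$ has the energy of $\calN+1$ branes.

For $U$ in the $KBc$ algebra \cite{Okawa,ES}, they traced $\calN$ to
the singularity at $K=0$, and regularized it by the shift
$K\to\Ke=K+\eps$:
\begin{equation}
\Psie=\bigl(U\QB U^{-1}\bigr)_{K\to\Ke},\qquad
\calE_\eps=\QB\Psie+\Psie^2 .
\end{equation}
From now on, $S$ and $\calN$ are evaluated on $\Psie$. Since
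$\calE_\eps\ne0$, the EOM has to be tested in the limit $\eps\to+0$.
The EOM in the strong sense is the vanishing of
\begin{equation}
\calT=\int\Psie\,\calE_\eps=2S+\frac{\calN}{\pi^2}.
\label{eq:T}
\end{equation}
For the powers $(U_\text{tv})^n$ of the tachyon vacuum $U$, the result
of \cite{HK} is that $\calN=-n$ and $\calT=0$ when $n=\pm1$, whereas
both fail when $n=\pm2$. This suggested that the EOM enforces the
quantization. Two of the problems posed there were to realize other
integers, and to find the states against which the EOM must hold.

The anomalies for general $n$ were obtained in \cite{MS,HK2}.
Hata \cite{Hata1,Hata2} then cancelled them with a more general $U$.
For every positive integer $N$, his solution has $\calN=N$, $\calT=0$
and $\calN_\text{grav}=N$, where $\calN_\text{grav}$ is the Ellwood
invariant \cite{Ellwood} in units of one brane. Kojita \cite{Kojita}
found other families passing the same tests.
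However, the EOM against the Fock states fails already for the
two-brane solution, and some Fock space components diverge for larger
brane numbers \cite{MS}. The solutions of \cite{Hata1,Hata2} inherit
the failure of the EOM, which was left there as an open problem (see
also \cite{Zeze}). Masuda \cite{Masuda1,Masuda2} gave two-brane
solutions, in other regularizations, which satisfy the EOM against both
themselves and the Fock states, but their Ellwood invariant is that of
the perturbative vacuum. The multi-brane solutions of \cite{EM} use
boundary condition changing operators and lie outside the $KBc$
algebra.

The purpose of this paper is to prove that all of these tests can be
passed at once.
{\it Let $\nu>0$ and $\Delta$ be arbitrary real numbers. Then there is
a unitary $U$ in the $KBc$ algebra, independent of $\eps$, such that as
$\eps\to+0$}
\begin{equation}
\calN\to\nu+\Delta,\qquad \calT\to0,\qquad \calN_\text{grav}\to\nu ,
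\label{eq:main1}
\end{equation}
{\it and, for every Fock state $\calO$,}
\begin{equation}
\VEV{\calO,\calE_\eps}\to0,\qquad
\VEV{\calO,\Psie}\ \ \text{\it has a finite limit.}
\label{eq:main2}
\end{equation}

The case $\nu=N$, $\Delta=0$ solves the problem left in
\cite{Hata1,Hata2} for every $N\ge1$, in the original regularization of
\cite{HK}. The other cases show that these tests do not imply
quantization. For example, $\nu=1/2$, $\Delta=0$ passes all of them
with $3/2$ branes. By varying $\Delta$, we obtain any real $\calN$,
including $\calN<-1$, with both forms of the EOM satisfied. On the
positive side, the sum rule \eqref{eq:sumrule} gives two additional EOM
tests which force $\calN\to\nu$.

A general $U$ is specified by a function $F(K_1,K_2)$ of the $K$'s on
the two sides of $Bc$. In \cite{Hata1,Hata2}, its leading singularity
is factorized. We instead take $F$ to decrease rapidly as $K_1/K_2\to0$
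or $\infty$. This keeps the ghosts away from the test state, so that
only finitely many Fock states can detect the singularity. The price is
a finite set of power divergences, and the main work is to prove that
they can be cancelled simultaneously. The proof establishes the
existence of $F$ and does not give it in a closed form.

This paper is organized as follows. In Sec.~2, we derive exact formulas
for $S$ and $\calN$, and the sum rule. In Sec.~3, we reduce
\eqref{eq:main1} and \eqref{eq:main2} to finitely many conditions,
which are solved in Sec.~4. Sec.~5 contains a summary and open
problems. The correlators and an estimate used in the text are given in
the two appendices.

\section{$\bm{\calN}$ for a generic $\bm{U}$}

\subsection{The pure-gauge configuration}

Following \cite{Hata1}, we write $z_a$ for the $\Ke$ standing in the
$a$-th slot of a product of $c$'s. For example,
$f(z_1)g(z_2)h(z_3)\,cBc$ means $f(\Ke)\,c\,g(\Ke)Bc\,h(\Ke)$.
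Under $\int$, the last slot is identified with the first.
We abbreviate $F(z_a,z_b)$ to $F_{ab}$, and similarly for other
functions.

For a real symmetric function $F$, the string field
\begin{equation}
U=(1-F_{12}\,Bc)\,G^{-1/2},\qquad G(z)=1-F(z,z),
\end{equation}
is unitary, so that $\Psie$ obeys the reality condition. The $KBc$
algebra gives (\cite{Hata1}, Secs.~2.2 and 4)
\begin{equation}
\Psie=E_{123}\,cBc,\quad
\calE_\eps=\eps E_{123}\,cc,\quad
\Psie^2=(z_3E_{124}-z_2E_{134})\,ccBc ,
\label{eq:Psi}
\end{equation}
where
\begin{equation}
E_{123}=z_2\Bigl(F_{13}+\frac{F_{12}F_{23}}{G_2}\Bigr).
\label{eq:E}
\end{equation}
Two restrictions of $E$ will appear repeatedly:
\begin{equation}
H_{12}=E_{121}=z_2\Bigl(1-G_1+\frac{F_{12}^2}{G_2}\Bigr),\qquad
M_{12}=E_{211}=E_{112}=\frac{z_1F_{12}}{G_1}.
\label{eq:HM}
\end{equation}

By a {\it profile} we mean an even entire function $\phi(\xi)$, real on
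the real axis, which decreases faster than any exponential in every
horizontal strip. An example is $e^{-\xi^2}$ times an even real
polynomial. Let $\calR$ be the finite set of numbers $m+n\nu\le\nu+1$
with non-negative integers $m$ and $n$. Our ansatz is
\begin{gather}
F_{12}=\bigl(1-G(x)\bigr)\phi_0(\xi)
+\sum_{r\in\calR,\ r>0}\frac{x^{r-\nu}}{(1+x)^2}\,\phi_r(\xi),
\label{eq:ansatz}\\
G(z)=\Bigl(\frac{1+z}{z}\Bigr)^{\nu},\qquad
x=\sqrt{z_1z_2},\qquad \xi=\ln\frac{z_1}{z_2},
\nn
\end{gather}
with profiles obeying $\phi_0(0)=1$ and $\phi_r(0)=0$ for $r>0$.
By eq.~(4.6) of \cite{Hata2}, the Ellwood invariant of $E_{123}\,cBc$
is $(\partial_1+\partial_3)E$ at $z_a=\eps$. Hence, for any profiles,
\begin{equation}
\calN_\text{grav}=-\eps\,(\ln G)'(\eps)=\frac{\nu}{1+\eps}.
\label{eq:grav}
\end{equation}

Let $\wt X(t)$ be the inverse Laplace transform of a function $X(z)$,
so that the $t_a$ are the widths of the wedge states. We define
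\begin{equation}
\pair{X}{V}_s=\int\prod_a dt_a\,\delta\Bigl(s-\sum_a t_a\Bigr)
\wt X(t)\,V(t/s),\qquad
[X_{12}]_s=\pair{X_{12}}{\sin2\pi t_2}_s ,
\end{equation}
and omit the subscript when $s=1$. Appendix~B shows that these
integrals exist for our ansatz. If $V$ depends on two widths only
through their sum, the two corresponding $z$'s may be set equal.
A factor $t_a$ multiplying $\wt X$ amounts to $-\partial_a$ acting on
$X$. The definition also implies
\begin{equation}
[X_{21}]_s=-[X_{12}]_s,\quad
[z_2f(z_1)]_s=-\frac{2\pi}{s}\wt f(s),\quad
[(z_1-z_2)^2X_{12}]_s=-\frac{4\pi^2}{s^2}[X_{12}]_s .
\label{eq:rules}
\end{equation}
In this notation, which is a form of the $s$-$z$ method of \cite{MS},
the correlator \eqref{eq:ccc} reads
\begin{equation}
\int X_{123}\,ccc=-\frac{1}{4\pi^3}\int_0^\infty\!ds\,e^{-\eps s}s^3\,
[X_{211}+X_{121}+X_{112}]_s .
\label{eq:Xccc}
\end{equation}

\subsection{Exact formulas for $\bm{S}$ and $\bm{\calN}$}

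We show that, at finite $\eps$,
\begin{align}
S&=-\frac{\eps^2}{2\pi^2}(\ln G)''(\eps)
+\frac{\eps^2}{4\pi^3}\int_0^\infty\!ds\,e^{-\eps s}s^3\,[H]_s ,
\label{eq:S}\\
\calN&=-\frac{\eps}{2}\Bigl(2z\ln G+\frac zG\Bigr)''(\eps)
+\frac{\eps}{4\pi}\int_0^\infty\!ds\,e^{-\eps s}s^3\,[z_1H]_s .
\label{eq:N}
\end{align}
We use the variational method of \cite{HK,Hata1}. Related formulas for
finite sums of factorized $F$'s are given in \cite{Kojita}.

Let $T_B$ be the odd derivation which replaces $B$ by $1$. Shifting $K$
after the action of $\QB$ is the same as acting with
$Q_\eps=\QB+\eps T_B$ after the shift. The factor $G^{-1/2}$ in $U$
does not affect $\Psie$. Dropping it, we have
$U^{-1}=1+G_1^{-1}F_{12}Bc$, and a variation of $F$ gives
$\delta\Psie=Q_\eps\sigma+[\Psie,\sigma]$ with
\begin{equation}
\sigma=U\delta U^{-1}=\lambda_{12}\,Bc,\qquad
\lambda_{12}=\delta F_{12}-g_1F_{12},\qquad g=\delta\ln G .
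\end{equation}
Note that $\lambda_{11}=-g_1$. From
$\QB\calE_\eps+[\Psie,\calE_\eps]=0$ and $Q_\eps\Psie^2=0$, we get
\begin{align}
\delta S&=\eps\int\calE_\eps\,T_B\sigma
=\eps^2\int E_{123}\lambda_{31}\,ccc ,
\nn\\
\frac{\delta\calN}{\pi^2}&=\eps\int T_B(\Psie^2\sigma)
=\eps\int(z_3E_{123}-z_2E_{133})\lambda_{31}\,ccc .
\end{align}
Here $\int\QB(\cdots)=0$ is legitimate. Large widths are damped by
$e^{-\eps s}$, and at small widths each $F$, being $O(1/z)$ at
infinity, supplies a factor of $s$.

Now apply \eqref{eq:Xccc}. Let $\simeq$ denote equality modulo
functions symmetric in $z_1$ and $z_2$, which drop out by
\eqref{eq:rules}. With $F=F_{12}$, the functions inside the bracket
are, for $\delta S$,
\begin{equation}
\frac{z_1}{G_1}\bigl(\delta(F^2)-(g_1+g_2)F^2\bigr)-g_1H
\simeq-\delta\bigl(H+z_2\ln G_1\bigr),
\end{equation}
and, for $\delta\calN$,
\begin{align}
&z_1z_2F\Bigl(\frac1{G_1}-\frac1{G_2}\Bigr)(\delta F-g_2F)
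-g_1\Bigl(z_1H-z_1z_2\frac{1-G_1}{G_1}\Bigr)
\nn\\
&\qquad\simeq
-\delta\Bigl(z_1H+z_1z_2\bigl(2\ln G_1+G_1^{-1}\bigr)\Bigr).
\end{align}
Both are total variations. We integrate them from $F=0$ along the path
$G\to G^\tau$, $\phi_r\to\tau\phi_r$ $(r>0)$, $0\le\tau\le1$. The
second rule of \eqref{eq:rules} then gives \eqref{eq:S} and
\eqref{eq:N}.

As a check, take the tachyon vacuum of \cite{ES}, which has $G=z/(1+z)$
and $H=(1+z_2)/(1+z_1)$. Eq.~\eqref{eq:N} gives
$\calN=-(1+\eps)^{-2}+\eps(1+\eps)^{-3}=-(1+\eps)^{-3}$, the
finite-$\eps$ value found in \cite{HK}.

\subsection{A sum rule}

Let $\partial^2c=[K,[K,c]]$. Eqs.~\eqref{eq:Xccc} and \eqref{eq:rules}
give
\begin{equation}
\int c\,\calE_\eps
=-\frac{\eps}{4\pi^3}\int_0^\infty\!ds\,e^{-\eps s}s^3[H+2M]_s,\qquad
\int\partial^2c\;\calE_\eps
=\frac{2\eps}{\pi}\int_0^\infty\!ds\,e^{-\eps s}s\,[M]_s .
\end{equation}
Eliminating $[H]_s$ from \eqref{eq:S}, we obtain
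\begin{equation}
S=-\frac{\eps^2}{2\pi^2}(\ln G)''(\eps)-\eps\int c\,\calE_\eps
-\frac{\eps^2}{4\pi^2}\frac{d^2}{d\eps^2}
\Bigl(\frac1\eps\int\partial^2c\;\calE_\eps\Bigr).
\label{eq:sumrule}
\end{equation}
If $\calT$ and the last two terms vanish in the limit, then
$\calN\to\nu$ by \eqref{eq:T}. This is an integer when $G$ is
meromorphic at $K=0$. That the energy equals the Ellwood invariant up
to EOM terms is due to Baba and Ishibashi \cite{BI}. In
\eqref{eq:sumrule}, the test states are $\eps c$ and
$\partial^2c/\eps$, which do not depend on the solution.

\section{EOM against the Fock states}

\subsection{Expansion at large width}

It suffices to consider zero-momentum operators $\calO$ with a definite
scaling weight $h=-1,0,1,\dots$ in the sliver frame. (Power counting in
this basis was used in \cite{Masuda1}.) The test state has unit width.
We include half of it in each of $t_1$ and $t_3$ by defining
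$\wh E=e^{-(z_1+z_3)/2}E$. Then, for $\calO$ of ghost number one and
two, respectively,
\begin{align}
\VEV{\calO,\calE_\eps}&=\eps\,e^\eps\int ds\,e^{-\eps s}s^{2-h}\,
\pair{\wh E}{V_\calO}_s ,
\nn\\
\VEV{\calO,\Psie}&=e^\eps\int ds\,e^{-\eps s}s^{1-h}\,
\pair{\wh E}{V_\calO}_s ,
\label{eq:overlap}
\end{align}
where $V_\calO$ is the correlator on the cylinder of unit
circumference.

Expand $F$ and $\wh E$ at small $z$ into homogeneous terms $F^{(r)}$
and $\wh E^{(r)}$, of degrees $r-\nu$ and $1+r-\nu$. Here $r$ runs over
the numbers $m+n\nu$, and $F^{(0)}=-x^{-\nu}\phi_0$. By Appendix~B, we
have the asymptotic expansion
\begin{equation}
\pair{\wh E}{V_\calO}_s\sim
\sum_r s^{\nu-r-2}\,\pair{\wh E^{(r)}}{V_\calO}\qquad(s\to\infty).
\label{eq:asym}
\end{equation}
Suppose that
\begin{equation}
\pair{\wh E^{(r)}}{V_\calO}=0\qquad\text{for all }r\le\nu-h .
\label{eq:need}
\end{equation}
Then the two integrands in \eqref{eq:overlap} are
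$e^{-\eps s}O(s^{-\eta})$ and $e^{-\eps s}O(s^{-1-\eta})$ for some
$\eta>0$. A bounded range of $s$ contributes an integral continuous at
$\eps=0$. Hence \eqref{eq:need} implies \eqref{eq:main2}. Note that it
is empty for $h>\nu$, and that it involves only $r\in\calR$.

\subsection{Reduction to finitely many conditions}

Let $x_1=t_1$ and $x_2=1-t_3$ be the positions of the two ghosts, and
put $u\wedge v=u(x_1)v(x_2)-v(x_1)u(x_2)$. Appendix~A shows that
$V_\calO$ is a linear combination of $u\wedge v$ and
$t_3v(x_1)+t_1v(x_2)$, with $u$ and $v$ taken from
\begin{equation}
1,\qquad\cos2\pi x,\qquad\sin2\pi x,\qquad\cot^k\pi x\quad(k\ge1).
\label{eq:basis}
\end{equation}
We have $k\le h$ in the first kind of term and $k\le h-1$ in the
second. Since $\wh E$ is symmetric in $z_1$ and $z_3$, only the part of
$V_\calO$ even under $t_1\leftrightarrow t_3$ contributes. This part
consists of four types of terms.

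\medskip\noindent
{\bf Type I:} $u\wedge\cot^k\pi x$, where $u$ is a non-constant member
of \eqref{eq:basis} with parity opposite to that of $\cot^k\pi x$.
Let $\calP$ be the real span of these terms, with all powers of $\cot$
at most $J$, the integer part of $\nu$.

\medskip\noindent
{\bf Type II:} $\cos2\pi x\wedge\sin2\pi x=\sin2\pi t_2$.
Setting $z_3=z_1$, we get
\begin{equation}
\pair{\wh E^{(r)}}{\sin2\pi t_2}
=\sum_{m\ge0}\frac{(-1)^m}{m!}\,a_{r-m,m},\qquad
a_{r,m}=[z_1^mH^{(r)}],
\label{eq:a}
\end{equation}
where $H^{(r)}$ is the term of degree $1+r-\nu$ in $H$ (zero if there
is none).

\medskip\noindent
{\bf Type III:} $v(t_1)+v(t_3)$ with odd $v$. Its pairing with $\wh E$
is $2\pair{\wh M}{v(t_2)}_s$, where $\wh M=e^{-(z_1+z_2)/2}M$. The
homogeneous terms $\wh M^{(r)}$ have degree $1+r$ with $r\ge0$, and
they enter \eqref{eq:asym} at the order $\nu+r$. We put
$b_r=[\wh M^{(r)}]$.

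\medskip\noindent
{\bf Type IV:} $t_3v(t_1)+t_1v(t_3)$ with even $v$. Its pairing with
$\wh E^{(r)}$ is $\pair{Y^{(r)}}{v(t_2)}$, where $Y^{(r)}$ is the term
of degree $r-\nu$ in
\begin{equation}
Y_{12}=-2(\partial_3\wh E)_{211}
=e^{-(z_1+z_2)/2}
\Bigl(M_{12}-2z_1\partial_1F_{12}+z_1(\ln G)'(z_1)F_{12}\Bigr).
\end{equation}
Since $v(t_2)=v(1-t_2)$, we may symmetrize $Y$ in its two arguments.
Euler's relation for homogeneous functions then gives
\begin{equation}
\pair{Y^{(r)}}{v}=-r\,\pair{F^{(r)}}{v}
+\bigl(\text{terms linear in }F^{(r')},\ r'<r\bigr).
\label{eq:Y}
\end{equation}
For $v=1$, we need only $Y(z,z)=e^{-z}\bigl(z/G-z+z(\ln G)'\bigr)$.
Polynomial terms have no support at $s=1$, and the first non-polynomial
term has degree at least $1+\nu$. Thus $v=1$ gives no condition for
$r\in\calR$.

\medskip
We now impose the following conditions for each $r\in\calR$:
\begin{itemize}
\item[(A)] $\pair{\wh E^{(r)}}{V}=0$ for all $V\in\calP$.
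\item[(B)] $a_{r,m}=0$ for $0\le m\le\nu+1-r$, except that
$a_{\nu,0}=-2\pi\Delta$ and $a_{\nu,1}=4\pi\Delta$.
\item[(C)] $b_r=0$ for $0<r<1$, while $b_0=\pi\Delta$ and
$b_1=2\pi\Delta$.
\item[(D)] $\pair{Y^{(r)}}{v}=0$ for $v=\cos2\pi x$, and for
$v=\cot^k\pi x$ with even $k$ and $2\le k\le\nu-r-1$.
\end{itemize}
They imply \eqref{eq:need}. For $h\ge1$, we have $r\le\nu-1$, so that
type III does not contribute, and the other types vanish by (A), (B)
and (D). For $h=0$, the function $V_\calO$ is odd. For $h=-1$, it is a
multiple of $\sum_a\sin2\pi t_a$ plus a term of type IV (see
Appendix~A). The former gives \eqref{eq:a} plus $2b_{r-\nu}$, which
vanishes by (B) and (C).

They also imply \eqref{eq:main1}. By (B), we have
$s^3[H]_s=-2\pi\Delta\,s+o(1)$ and $s^3[z_1H]_s=4\pi\Delta+o(1)$ at
large $s$. Eqs.~\eqref{eq:S} and \eqref{eq:N} therefore give
\begin{equation}
S\to-\frac{\nu+\Delta}{2\pi^2},\qquad\calN\to\nu+\Delta ,
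\end{equation}
and the remaining limits follow from \eqref{eq:T} and \eqref{eq:grav}.

At $r=0$, condition (D) is automatic by \eqref{eq:Y}. If $\nu$ is an
integer, so is $a_{0,\nu+1}=0$, because
$z_1^{\nu+1}H^{(0)}=-z_1z_2+(z_1z_2)^{\nu+1}(F^{(0)})^2$ is symmetric.
We omit these conditions below. In particular, $m<\nu+1$ in (B).

\section{Construction of the profiles}

The conditions with $r=0$ are at most quadratic in $\phi_0$. Those with
$r>0$ are inhomogeneous linear equations for $\phi_r$, once the earlier
profiles are fixed. Put $d=\nu-r$. Under a deformation
$\delta F=x^{-d}\psi(\xi)$ of $F^{(r)}$, with $\psi(0)=0$, the linear
change of $\wh E^{(r)}$ is
\begin{equation}
\delta\wh E^{(r)}=z_2\,\delta F_{13}
+z_2^{1+\nu}\bigl(F^{(0)}_{12}\delta F_{23}
+\delta F_{12}F^{(0)}_{23}\bigr).
\label{eq:dE}
\end{equation}
We call (B), (C) and the $\cos2\pi x$ part of (D) the {\it regular}
conditions. They are controlled by the deformations of Sec.~4.1. The
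other conditions are controlled by those of Sec.~4.2.

\subsection{Deformations with a high-order zero}

Let $w_\pm=w\pm i\pi$. Laplace inversion in the total width gives
\begin{equation}
\pair{X_{12}}{e^{\pm2\pi it_2}}
=-\int\frac{dw}{2\pi i}\,e^wX(w_\pm,w_\mp),
\end{equation}
on a Hankel contour surrounding $\pm i\pi$ and the cuts to their left.
By \eqref{eq:HM} and \eqref{eq:Y}, the linear change of each regular
condition is therefore a non-zero multiple of
\begin{equation}
I[f\psi]=\int\frac{dw}{2\pi i}\,e^wf(w)\,
\psi\Bigl(\ln\frac{w_+}{w_-}\Bigr),
\label{eq:I}
\end{equation}
where $(w_+w_-)^{d/2}f$ is, for (B), (C) and (D) respectively,
\begin{equation}
F^{(0)}(w_+,w_-)\bigl(w_+^{\nu+1}w_-^m-w_-^{\nu+1}w_+^m\bigr),\qquad
w_+^{\nu+1}-w_-^{\nu+1},\qquad 1 .
\label{eq:kernels}
\end{equation}
These functions are linearly independent for any profile $\phi_0$ with
$\phi_0(0)=1$. Indeed, as $w_-\to+0$, the first family vanishes faster
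than any power, while no non-trivial combination of the last two does.
The members of the first family are independent, because they behave as
$-2\pi i(\nu+1-m)w^m$ at infinity.

For a large even integer $p$, consider the profile
\begin{equation}
\psi_p(\xi)=\Gamma(p)\Bigl(\frac{\xi}{2\pi i}\Bigr)^pe^{-\xi^2}.
\end{equation}
Suppose that $f=w^{-\gamma}(1+o(1))$ at infinity. Take the contour
along $|w|=p$ and the two sides of the negative axis. On it,
$(\xi/2\pi i)^p=w^{-p}(1+O(1/p))$, and Stirling's formula shows that
$\int|e^ww^{-p-\gamma}dw|=O(1/\Gamma(p+\gamma))$. Therefore, for fixed
positive integers $j$ and $j'$,
\begin{align}
I[f\psi_{jp}]&=(jp)^{-\gamma}\bigl(1+o(1)\bigr),
\nn\\
I[f\psi_{jp}\psi_{j'p}]&=O\Bigl(
\frac{\Gamma(jp)\Gamma(j'p)}{\Gamma(jp+j'p+\gamma)}\Bigr)
=O(p^C2^{-p}).
\label{eq:largep}
\end{align}
Here and below, $C$ denotes a constant independent of $p$.

Each $f$ is a power of $w$ times a convergent series in $1/w$. By
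Gaussian elimination, the span of the $f$'s has a basis $f_1,\dots,f_q$
with distinct leading exponents $\gamma_1,\dots,\gamma_q$. The
generalized Vandermonde matrix $(j^{-\gamma_i})_{i,j=1}^q$ is
invertible. Hence, {\it for large $p$, the linear response of the $q$
regular conditions to $\psi_p,\psi_{2p},\dots,\psi_{qp}$ is an
invertible matrix, whose inverse is $O(p^C)$.}

\subsection{Deformations located at large $\bm{|\xi|}$}

We write a deformation as a Mellin integral along a vertical line,
\begin{equation}
x^{-d}\psi(\xi)=\int\frac{d\alpha}{2\pi i}\,\wh\psi(\alpha)\,
z_1^{-\alpha}z_2^{\alpha-d}.
\label{eq:Mellin}
\end{equation}
Profiles correspond to real entire functions with
$\wh\psi(\alpha)=\wh\psi(d-\alpha)$ which decrease faster than any
exponential in vertical strips. For an integer $b$, define
\begin{equation}
k_b(\alpha)\propto e^{(\alpha-b)^2}\,
\frac{\sin\pi\alpha\,\sin\pi(\alpha-d)}{(\alpha-b)^j},\qquad k_b(b)=1,
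\end{equation}
with $j=2$ for integer $d$ and $j=1$ otherwise. It vanishes at all the
other points of $\mathbb Z\cup(d+\mathbb Z)$. Let $\chi_{b,L}$ be the
profile with
\begin{equation}
\wh\chi_{b,L}(\alpha)=e^{L(\alpha-b)}k_b(\alpha)
+e^{L(d-\alpha-b)}k_b(d-\alpha).
\label{eq:bump}
\end{equation}
It is concentrated near $\xi=\pm L$.

The limit $L\to\infty$ is evaluated by the following rule. Suppose that
\eqref{eq:bump} is integrated against a meromorphic function which has
only simple poles, all on $\mathbb Z\cup(d+\mathbb Z)$, and grows at
most exponentially in vertical strips. Move the contour far to the left
in the first term, and far to the right in the second. The remaining
integrals are smaller than any power of $e^{-L}$; we call such terms
{\it negligible}. The only possible residues are at $\alpha=b$ in the
first term and at $\alpha=d-b$ in the second.

In particular, $\chi_{b,L}$ is negligible on compact sets of $\xi$, and
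so is its effect on the regular conditions. We subtract
$\chi_{b,L}(0)e^{-\xi^2}$ so that it vanishes at $\xi=0$. This changes
none of the limits below.

First consider (D). The inverse Laplace transform of $z^{-\alpha}$ is
$t^{\alpha-1}/\Gamma(\alpha)$. Split $\cot^k\pi t_1$, with $k$ even,
smoothly into two mirror pieces, each singular at one endpoint. The
piece singular at $t_1=0$ gives an integral convergent for
$\text{Re}\,\alpha>k$, with poles only at $\alpha=1,\dots,k$. The other
piece gives an equal contribution. Hence,
\begin{equation}
\lim_{L\to\infty}\pair{x^{-d}\chi_{b,L}}{\cot^k\pi t_1}=
\begin{cases}
0&(b\le0\text{ or }b>k)\\[1mm]
\dfrac{2}{\pi^k\,\Gamma(k)\Gamma(d-k)}&(b=k).
\end{cases}
\label{eq:limD}
\end{equation}
The last value is non-zero for $k\le d-1$, which is the range in (D).

Next consider (A). For $V\in\calP$, define the Laurent coefficients of
$V$ at $x_1=x_2=0$, and the Taylor coefficients of $F^{(0)}$, by
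\begin{equation}
V=\sum_{m\ge-J}\ \sum_{k\le J}V_{m,k}\,x_1^mx_2^{-k},\qquad
\theta_m=(-\partial_1)^mF^{(0)}(1,1).
\end{equation}
We claim that, for $\psi=\chi_{-n,L}$ with $n\ge n_0=2J+3$,
\begin{gather}
\lim_{L\to\infty}\pair{\delta\wh E^{(r)}}{V}
=\frac{2\,R_n(V)}{\Gamma(d+n)},
\label{eq:limA}\\
R_n(V)=\sum_{k=1}^J\sum_{l=0}^{k-1}\frac{(-1)^l}{(k-l-1)!}
\binom{d+n-1}{l}\,V_{n+1+k-l,\,k}\;\theta_{n+1+k-l}.
\nn
\end{gather}
We also claim that, for $r=0$, the terms quadratic in such deformations
are negligible.

The proof is as follows. The first term of \eqref{eq:dE} pairs
$\delta F$ with a function having poles of order at most $2J+1$ at the
endpoints. It is negligible by the argument for \eqref{eq:limD}. The
other two terms give equal contributions. In
$z_2^{1+\nu}F^{(0)}_{12}\delta F_{32}$, we use \eqref{eq:Mellin} for
both factors, with variables $\alpha_1$ and $\alpha_3$. The two Mellin
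transforms are then integrated against
\begin{equation}
\int\prod_{a=1}^3\frac{dt_a\,t_a^{\alpha_a-1}}{\Gamma(\alpha_a)}\,
\delta\Bigl(1-\sum_at_a\Bigr)V(t),\qquad
\alpha_1+\alpha_2+\alpha_3=d-1 .
\label{eq:Dir}
\end{equation}
Use a smooth partition of unity to split the triangle into three
pieces, with $t_a$ bounded away from zero in the $a$-th piece. In that
piece, we start with contours on which the other two $\alpha$'s have
large real parts, so that all the integrals converge absolutely.

In the third piece, put $x_1=\rho u$, $x_2=\rho$ and
$\beta=d-\alpha_3$. The integrand is
\begin{equation}
\frac{\rho^{\beta-2}\,u^{\alpha_1-1}(1-u)^{\alpha_2-1}
(1-\rho)^{\alpha_3-1}}{\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(\alpha_3)}
\,V\,d\rho\,du
\end{equation}
times a cutoff equal to one near $\rho=0$, and $u^J\rho^{2J}V$ is
smooth. Taylor expansion at the endpoints continues the integral
meromorphically, with at most exponential growth in vertical strips.
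The poles from $u=1$ are cancelled by $1/\Gamma(\alpha_2)$. There
remain simple poles at $\alpha_1=1,\dots,J$ and at the integers
$\beta\le2J+1$. The first piece is the mirror image of the third. The
second piece has poles only at $\alpha_1,\alpha_3\in\{1,\dots,J\}$.

Now apply the rule to the $\alpha_3$ integration. Since $d+n>2J+1$, the
only surviving residue is at $\beta=-n$ in the third piece. Take the
term $V_{m,k}$ of $V$ and the $\rho^l$ term of $(1-\rho)^{\alpha_3-1}$.
Their pole part is
\begin{equation}
\frac{(-1)^l}{\Gamma(\alpha_3)}\binom{\alpha_3-1}{l}\,
\frac{(\alpha_1)_m}{\Gamma(\beta-1+m)}\;
\frac{V_{m,k}}{\beta-1+m-k+l},
\end{equation}
where $(\alpha)_m=\Gamma(\alpha+m)/\Gamma(\alpha)$. The pole is at
$\beta=-n$ when $m=n+1+k-l$, and the factor $1/\Gamma(k-l)$ then
requires $l<k$. The $\alpha_1$ integration turns $(\alpha_1)_m$ into
$\theta_m$. This proves \eqref{eq:limA}.

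For the quadratic terms, both Mellin transforms are of the form
\eqref{eq:bump}. In each piece, at least one of $\alpha_1$ and
$\alpha_3$ has poles only in $\{1,\dots,J\}$. Moving its contour
produces no residue and gains an arbitrary power of $e^{-L}$, while the
other factor grows at most as a fixed power of $e^L$. This proves the
second claim.

\subsection{Choice of the Taylor coefficients}

We show that $\phi_0$, with $\phi_0(0)=1$, can be chosen so that
\begin{equation}
V\longmapsto\bigl(R_n(V)\bigr)_{n\ge n_0}\quad
\text{is injective on $\calP$ for every $r\in\calR$.}
\label{eq:inj}
\end{equation}
Each $R_n(V)$ is linear in finitely many Taylor coefficients of
$\phi_0$. Any finite even Taylor polynomial is realized by
$e^{-\xi^2}$ times a polynomial.

First, fix $r$ and $V\ne0$. We prove that the functionals
$\phi_0\mapsto R_n(V)$ span an infinite-dimensional space. By the
definition of $\calP$, the function $V$ has a pole at $x_2=0$, of order
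$k_*\ge1$ say, whose leading coefficient is a non-constant periodic
meromorphic function of $x_1$. This is not a Laurent polynomial, so
$V_{m,k_*}\ne0$ for infinitely many $m$. Evaluate $R_n(V)$ on the
Taylor coefficients of the symmetric function
$(uz_1+(1-u)z_2)^{-\nu}+(z_1\leftrightarrow z_2)$, namely on
$\theta_m=(\nu)_m\bigl(u^m+(1-u)^m\bigr)$. The result is
\begin{equation}
u^nP_n(u)+(1-u)^nP_n(1-u),
\label{eq:poly}
\end{equation}
where $P_n$ is a polynomial of degree at most $k_*+1$. Its coefficient
of $u^{k_*+1}$ is a non-zero multiple of $V_{n+1+k_*,k_*}$. Thus, after
normalization, a subsequence of the $P_n$ converges to some $P\ne0$.

If the span were finite-dimensional, the polynomials \eqref{eq:poly}
would have degrees bounded by some $D$. Choose $1<u_0<\dots<u_{D+1}$
with $P(u_{D+1})\ne0$. By Lagrange interpolation, the value of
\eqref{eq:poly} at $u_{D+1}$ would be a fixed linear combination of its
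values at $u_0,\dots,u_D$. But the former grows as $u_{D+1}^n$ along
the subsequence, while the latter are $O(u_D^n)$. This is a
contradiction.

The rest is a standard argument of linear algebra. Choose $\phi_0$ for
which the map in \eqref{eq:inj} has maximal rank, and suppose that
$V\ne0$ is in its kernel. For any other profile $\phi$, the sequence
$R_n(V)$ evaluated on $\phi$ must lie in the image of this map, since
otherwise $\phi_0+\tau\phi$ would have a larger rank for small
$\tau\ne0$. The image is finite-dimensional, which contradicts what we
have just proved.

Hence, for each $r$, some minor of size $\dim\calP$ is a non-zero
homogeneous polynomial in finitely many Taylor coefficients. We choose
these coefficients so that all these minors and $\phi_0(0)$ are
non-zero, and rescale to $\phi_0(0)=1$. Call the resulting profile
$\phi_*$. Property \eqref{eq:inj} survives small changes of these
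coefficients and arbitrary changes of the higher ones.

\subsection{Solution of the conditions}

We begin with $r=0$. Let $n_1,\dots,n_{\dim\calP}$ label the non-zero
minor for $r=0$, and take
\begin{equation}
F^{(0)}=x^{-\nu}\Bigl(-\phi_*+\sum_{j=1}^qy_j\,\psi_{jp}
+\sum_{i=1}^{\dim\calP}y'_i\,\chi_{-n_i,L}\Bigr),
\end{equation}
with real unknowns $y$ and $y'$.

For $y'=0$, the regular conditions have the form
$\Xi_0+\Xi_1y+\Xi_2(y,y)=0$, with $\Xi_0$ independent of $p$. By
Sec.~4.1, $\Xi_1^{-1}=O(p^C)$ and $\Xi_2=O(p^C2^{-p})$. For large $p$,
the map $y\mapsto-\Xi_1^{-1}(\Xi_0+\Xi_2(y,y))$ is therefore a
contraction on a ball of radius $O(p^C)$. Its fixed point $y_*$ is a
solution with an invertible Jacobian. We fix such a $p$, larger than
the orders of all the Taylor coefficients used in Sec.~4.3.

Now include $y'$ and condition (A). We have as many real quadratic
equations as unknowns, and by Sec.~4.2 their coefficients converge as
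$L\to\infty$. In the limit, the regular conditions do not depend on
$y'$, and (A) depends on it linearly through the invertible matrix
\eqref{eq:limA}. The limiting system thus has a solution $(y_*,y'_*)$
whose Jacobian is block triangular and invertible. By the implicit
function theorem, there is an exact solution nearby for every
sufficiently large finite $L$. This defines $\phi_0$. It satisfies
$\phi_0(0)=1$, and for large $L$ it satisfies \eqref{eq:inj}.

Next, let $r>0$ and suppose that the earlier profiles have been fixed.
Conditions (A)--(D) are finitely many linear equations for $\phi_r$.
They can be solved if their linear parts are independent on the
profiles with $\psi(0)=0$. Suppose that a combination of them vanishes,
and let $V\in\calP$ be its part from (A).
\begin{enumerate}
\item Evaluate it on $\chi_{-n,L}$ and let $L\to\infty$. By
\eqref{eq:limD} and \eqref{eq:limA}, we get $R_n(V)=0$ for all
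$n\ge n_0$. Hence $V=0$ by \eqref{eq:inj}.
\item If some $\cot^k\pi x$ from (D) occurs, take the largest such $k$
and evaluate the combination on $\chi_{k,L}$. The limit
\eqref{eq:limD} is non-zero, which is impossible.
\item Only regular conditions remain, and they are independent by
Sec.~4.1.
\end{enumerate}
Hence the combination is trivial, and $\phi_r$ exists. Since $\calR$ is
finite, the construction terminates. This completes the proof of
\eqref{eq:main1} and \eqref{eq:main2}.

\section{Summary and discussions}

We have shown that the violation of the EOM against the Fock states is
not an intrinsic property of the $KBc$ multi-brane solutions, nor of
the $\Ke$-regularization. For every $N\ge1$, there is a unitary $U$
with the energy and the Ellwood invariant of $N+1$ branes, which
satisfies the EOM in the strong sense and in the Fock space, and whose
Fock space components converge. Since $\QB\calO$ is again a Fock state,
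the two terms of the EOM also converge separately.

The same holds for non-integer $N>0$. Thus the quantization of $\calN$
proposed in \cite{HK} does not follow from these tests, even when they
are all imposed together. Within our ansatz, it does follow from
$\calT\to0$, the two tests in \eqref{eq:sumrule}, and the meromorphy of
$G$ at $K=0$. The last assumption is essential, since our solutions
with $\Delta=0$ pass those two tests for every $\nu>0$, by (B) and (C).

Several questions remain open:
\begin{itemize}
\item We have not shown that the solutions with integer $\nu$ have the
open string spectrum of $\nu+1$ branes. The fractional examples show
that the usual tests cannot settle this. Under the regularity
assumptions of \cite{MNT}, no $KBc$ solution has a multi-brane boundary
state, and we have not computed the boundary state of our limits.
\item It would be desirable to find a physical requirement which forces
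$G$ to be meromorphic.
\item Our profiles are far from unique. We do not know a closed form
for any of them, nor whether different choices are gauge equivalent in
the limit $\eps\to+0$.
\item We have not treated $\nu\le0$, where the power counting is
different.
\end{itemize}

\appendix

\section{$\bm{KBc}$ algebra and correlators}

We use the conventions of \cite{ES,HK}:
\begin{equation}
[K,B]=0,\quad\{B,c\}=1,\quad B^2=c^2=0,\quad
\QB B=K,\quad\QB c=cKc .
\end{equation}
With $s=t_1+t_2+t_3$, the basic correlator is
\begin{equation}
\int e^{-t_1K}c\,e^{-t_2K}c\,e^{-t_3K}c
=-\frac{s^3}{\pi^3}\prod_{a=1}^3\sin\frac{\pi t_a}{s}
=-\frac{s^3}{4\pi^3}\sum_{a=1}^3\sin\frac{2\pi t_a}{s}.
\label{eq:ccc}
\end{equation}

Let us derive the form of $V_\calO$. Put $\calO$ at the origin of a
cylinder of circumference $s$, and map the cylinder to the upper half
plane by $y\mapsto(s/\pi)\tan(\pi y/s)$. The operator $\calO$ becomes a
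finite sum $\sum_{n\ge0}s^{-2n}\calO_n$ of local operators. On the
upper half plane, the correlator of $\calO_n(0)$ with one or two $c$'s
is a Laurent polynomial of degree at most two in each position, and it
is antisymmetric when there are two. Including the conformal factor,
each $c(sx)$ therefore contributes one of the functions
\begin{equation}
s^{2-j}v_j(x),\qquad v_j(x)=\sin^2\pi x\,\cot^j\pi x\quad(j\ge0).
\end{equation}
The function $v_j$ has parity $(-1)^j$, and it is a combination of
\eqref{eq:basis} with $k\le j-2$. By scaling,
\begin{align}
\VEV{\calO\,c(sx_1)c(sx_2)}_s
&=s^{2-h}\sum_{j+j'=h+2,\,h,\,\dots}C_{jj'}\,v_j\wedge v_{j'},
\nn\\
\VEV{\calO\,c(sx)}_s&=s^{1-h}\sum_{j=h+1,\,h-1,\,\dots}C_j\,v_j(x),
\end{align}
with constant coefficients. The first line gives $V_\calO$ for
$\calE_\eps$.

For $\Psie$, cut the cylinder along the $B$ line. The integrals of
$y\,b(y)$ along the two sides of the cut differ by $sB$. Contracting
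this contour onto the insertions \cite{Schnabl,Okawa}, we get, at
$s=1$,
\begin{equation}
V_\calO=t_3\VEV{\calO\,c(x_1)}+t_1\VEV{\calO\,c(x_2)}
+\VEV{({\cal B}_0\calO)\,c(x_1)c(x_2)},
\end{equation}
where ${\cal B}_0=\oint\frac{dy}{2\pi i}\,y\,b(y)$ preserves the
weight. This is the form used in Sec.~3.2.

For $h=0$, only $v_0\wedge v_2$ and $t_3v_1(x_1)+t_1v_1(x_2)$ occur,
and both are odd under $t_1\leftrightarrow t_3$. For $h=-1$, only
$v_0\wedge v_1=-\frac14\sum_a\sin2\pi t_a$ and the type IV term with
$v=v_0$ occur.

\section{Derivation of (\ref{eq:asym})}

Let $\mu(z)=\min_a|z_a|/\max_a|z_a|$, and let $\omega(y)$ equal
$y^\gamma$ for $y\le1$ and $y^{\gamma'}$ for $y\ge1$. Suppose that
$X(z_1,\dots,z_n)$ is holomorphic for $|\arg z_a|\le2\pi/3$ and that,
for every $m$,
\begin{equation}
|X(z)|\le C_m\,\omega\bigl(\max_a|z_a|\bigr)\,\mu(z)^m .
\label{eq:symbol}
\end{equation}
In the inverse Laplace transform, put $z_a=\zeta_a/t_a$, where
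$\zeta_a$ runs over a unit arc and the rays $\arg\zeta_a=\pm2\pi/3$.
Then $\mu(z)\le\mu(t)\max_a|\zeta_a|$, and the factors $e^{\zeta_a}$
absorb all powers of $\zeta_a$. Hence, for every $m$,
\begin{equation}
|\wt X(t)|\le C'_m\,s^{-n}\omega(1/s)\,\mu(t)^m,\qquad s=\sum_at_a .
\label{eq:flat}
\end{equation}
A derivative with respect to $t_a$ multiplies $X$ by $z_a$, and gives
the same bound with an extra factor $1/s$. Thus $\wt X$ is smooth for
$s>0$ and vanishes to infinite order when any $t_a/s\to0$. It can be
paired with any $V$ which has only power singularities on the boundary,
and $\pair{X}{V}_s=O(s^{-\gamma-1})$ at large $s$.

Because the profiles decrease faster than any exponential,
\eqref{eq:symbol} holds for $F_{13}$ and for $z_2F_{12}F_{23}/G_2$.
Both have $\gamma'=-1$, so that their transforms are integrable at
$s=0$. The bound also holds for each homogeneous term of their
small-$z$ expansions, and for the remainders, with $\gamma$ equal to
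the first omitted degree. The term $z_2F_{13}$ of \eqref{eq:E} has the
transform $\delta'(t_2)\wt F(t_1,t_3)$, which is covered by the bound
on derivatives.

Finally, the factor $e^{-(z_1+z_3)/2}$ translates $t_1$ and $t_3$ by
$1/2$. Taylor's theorem and \eqref{eq:flat} justify expanding this
factor, with a gain of $1/s$ at each order. A homogeneous $X$ of degree
$\gamma$ gives $\pair{X}{V}_s=s^{-\gamma-1}\pair{X}{V}$, and
\eqref{eq:asym} follows. The same argument applies to the expansions of
$[H]_s$, $[z_1H]_s$ and $[M]_s$.

\end{document}
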